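\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}

\title{Hamilton-Jacobi Formalism and Brane Effective Actions\\
in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We first show that the effective actions of D-branes and M-branes of any
codimension, smeared with an arbitrary density over the boundary, solve the
zero-derivative Hamilton-Jacobi equation of supergravity. This answers a
question of Sato and Tsuchiya. Next, we remove the restriction to constant
boundary fields. In the reduced gravities we extend the solution to all orders
in derivatives. In ten and eleven dimensions we obtain an exact statement:
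adding the functional derivative of the brane action to the momenta of a
solution preserves all the constraints if and only if the branes obey their
probe equations, however large their density is. We also find that the
Hamilton-Jacobi equation determines the Born-Infeld Lagrangian.
\end{abstract}

\section{Introduction}

Sato and Tsuchiya found \cite{ST1,ST2,ST4} that the effective action of a
$p$-brane, together with a term independent of the brane, solves the radial
Hamilton-Jacobi (H-J) equations of the $(p+2)$-dimensional gravity obtained by
reducing supergravity on a sphere. In \cite{ST3} they used general covariance
to place the worldvolume on an arbitrary hypersurface of this
$(p+2)$-dimensional space.

However, two restrictions remain. First, the worldvolume is the boundary
itself, so its codimension is one. The problem posed at the end of \cite{ST3}
is to find a formalism in which the $p$-brane action is an on-shell action of a
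$(p+k)$-dimensional gravity with $2<k\le 10-p$ (or $11-p$). The M5-brane in a
general configuration is again listed as open in \cite{ST4}. Second, the H-J
equations were solved for fields that are constant on the boundary, and the
fields induced on a curved worldvolume are in general not constant.

The later results known to us are of low order in derivatives or rely on
symmetry. The first gradient correction for the D3-brane in five dimensions was
studied in \cite{SKOT}. The blackfold approach gives the brane equations in
higher codimension at leading order in a long-wavelength expansion
\cite{Niarchos,Armas}, and it was taken to second order for a flat D3-brane in
\cite{GHMO}. Junction conditions have been matched exactly to probe
calculations for symmetric shells \cite{JMPR}.

In this paper we address both restrictions. Dirichlet data cannot be imposed
directly in codimension two or more, even for a free scalar, because such a
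submanifold has zero capacity. We therefore keep a hypersurface as the boundary
and fill it with a family of branes of arbitrary density, as is done for
smeared flavor branes \cite{CNP}. A single brane is the limit in which the
density becomes a delta function. We obtain three results for D$p$-, M2- and
M5-branes.
\begin{itemize}
\item[(I)] For every $2\le k\le 10-p$ (or $11-p$), the action of the family,
with a brane-independent term added, solves the zero-derivative H-J equation.
This is the order at which the case $k=2$ was solved in \cite{ST1,ST2,ST3,ST4}.
\item[(II)] For non-constant fields and embeddings, this solution is the first
term of a solution of all the H-J equations to all orders in derivatives, given
one transversality condition. The reduced gravity is a consistent truncation
for $k\le 7-p$ (or $9-p$).
\item[(III)] In the unreduced theories, and with no expansion, the functional
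derivative of the action maps the Cauchy data of a solution to solutions of all
the constraints exactly when the branes obey their probe equations.
\end{itemize}
The algebraic cancellation behind these results is that of \cite{ST2,ST4}. We
rederive it in a form which shows that it is insensitive to the transverse
directions. In section 2 we also show that it singles out the Born-Infeld
Lagrangian. We prove (III) in section 3, prove (I) and (II) in section 4, and
treat M-branes in section 5. All statements are local and concern the bosonic
fields.

\section{Introduction of a family of branes}

We set $2\kappa^2=2\pi\alpha'=1$. For sums of forms we write
$(\alpha,\beta)=\sum_l\frac{1}{l!}\alpha_{M_1\cdots M_l}\beta^{M_1\cdots M_l}$
and $|\alpha|^2=(\alpha,\alpha)$. Consider
\begin{equation}
I=\int d^{10}x\sqrt{-g}\left[e^{-2\phi}\Big(R+4(\pa\phi)^2-\tfrac12|H|^2\Big)
-\tfrac12|F|^2\right],\qquad H=dB,\quad F=e^{-B}\wedge dA,
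\label{I}
\end{equation}
where $A$ is a sum of independent R-R potentials of all odd degrees (IIA) or
all even degrees (IIB). This action contains each R-R field twice. Its relation
to type II supergravity is given in section 3.

Let $\Sigma$ be a time-like hypersurface with coordinates $x^\mu$. We regard
its Gaussian normal coordinate $z$ as time and choose the gauge
$\iota_zB=\iota_zA=0$. The fields induced on $\Sigma$ are $q=(h,\phi,B,A)$.
With the Gibbons-Hawking term and $K_{\mu\nu}=\frac12\pa_zh_{\mu\nu}$, the
Lagrangian is $\sqrt{-h}\,(\cK+\cV)$, where
\begin{align}
\cK&=e^{-2\phi}\Big((K-2\pa_z\phi)^2-K_{\mu\nu}K^{\mu\nu}
-\tfrac12|\iota_zH|^2\Big)-\tfrac12|\iota_zF|^2, \label{Kvel}\\
\cV&=e^{-2\phi}\Big(R_h+4\nabla^2\phi-4(\pa\phi)^2-\tfrac12|H|^2\Big)
-\tfrac12|F|^2 ,
\end{align}
and $\cV$ is built from the induced fields. We parametrize the momenta $\Pi$ by
\begin{equation}
\Pi\cdot\delta q=\sqrt{-h}\left(\pi^{\mu\nu}\delta h_{\mu\nu}
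+\pi_\phi\delta\phi+\pi_B^{\mu\nu}\delta B_{\mu\nu}
+(P,e^{-B}\wedge\delta A)\right).
\end{equation}
Then
\begin{equation}
\begin{gathered}
K^{\mu\nu}=-e^{2\phi}\left(\pi^{\mu\nu}+\tfrac14h^{\mu\nu}\pi_\phi\right),\qquad
K-2\pa_z\phi=-\tfrac14e^{2\phi}\pi_\phi,\\
\iota_zH=-2e^{2\phi}\pi_B,\qquad \iota_zF=-P,
\end{gathered}
\label{vel}
\end{equation}
and
\begin{equation}
\cK=-e^{2\phi}\left(\pi^{\mu\nu}\pi_{\mu\nu}+\tfrac12\pi^\mu{}_\mu\pi_\phi
+\tfrac12\pi_\phi^2+\pi_B^{\mu\nu}\pi_{B\mu\nu}\right)-\tfrac12|P|^2 .
\label{K}
\end{equation}
The constraints are
\begin{equation}
\cH\equiv\sqrt{-h}\,(\cK-\cV)=0,\qquad
\cG[\eta]\equiv\int_\Sigma\Pi\cdot\delta_\eta q=0 .
\label{constraints}
\end{equation}
Here $\eta$ runs over the compactly supported diffeomorphisms $\xi^\mu$ and
gauge transformations $\delta B=d\Lambda$,
$\delta A=d\Lambda\wedge A+d\Lambda'$. We write $\cH[N]=\int N\cH$. The H-J
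equations are (\ref{constraints}) with $\Pi=\delta S/\delta q$.

Now let $\Sigma$ be filled by disjoint D$p$-branes, $0\le p\le8$, which we call
leaves. They have embedding functions $X^M(\sigma;y)$ and gauge fields
$a(\sigma;y)$. The $8-p$ labels $y$ and the worldvolume coordinates $\sigma^a$
together form coordinates on $\Sigma$. For any smooth density $\nu(y)$ we define
\begin{equation}
S_b=\int d^{8-p}y\,\nu(y)\,S_p,\qquad
S_p=-\int d^{p+1}\sigma\,e^{-\phi}\sqrt{-\det(\gamma+\cF)}
+\int X^*A\wedge e^{da},
\label{Sb}
\end{equation}
where $\gamma=X^*g$ and $\cF=X^*B+da$. We assume that $\gamma$ is Lorentzian
and that $\det(\gamma+\cF)<0$. In terms of $C=e^{-B}\wedge A$, the last term is
the usual $\int C\wedge e^{\cF}$.

Let us evaluate $\cK$ on $\delta S_b/\delta q$. Put $E=(\gamma+\cF)^{-1}$ and
$m=\nu\sqrt{-\det(\gamma+\cF)}/\sqrt{-h}$. The momenta are
\begin{equation}
\pi^{ab}=-\tfrac12e^{-\phi}mE^{(ab)},\quad
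\pi_B^{ab}=\tfrac12e^{-\phi}mE^{[ab]},\quad
\pi_\phi=e^{-\phi}m,\quad P=J,
\label{mom}
\end{equation}
where $J$ is defined by
\begin{equation}
\sqrt{-h}\,(J,\alpha)\,d^{p+1}\sigma=\nu\,[X^*\alpha\wedge e^{\cF}]_{p+1}.
\label{J}
\end{equation}
All components with an upper $y$ index vanish. Hence every contraction in
(\ref{K}) is made with $h_{ab}=\gamma_{ab}$, whatever the embedding is. From
$2\gamma=E^{-1}+(E^{-1})^T$ we have $E\gamma E^T=\frac12(E+E^T)$, so that
\begin{equation}
\pi^{\mu\nu}\pi_{\mu\nu}+\pi_B^{\mu\nu}\pi_{B\mu\nu}
=\tfrac14e^{-2\phi}m^2\,{\rm tr}(E\gamma)=-\tfrac12\pi^\mu{}_\mu\pi_\phi .
\end{equation}
The NS-NS part of $\cK$ is therefore $-\frac12m^2$. Up to a sign in each
degree, $J$ is $\nu\sqrt{-\gamma}/\sqrt{-h}$ times the worldvolume Hodge dual
of $e^\cF$. This duality reverses the sign of the norm. Moreover
$|e^\cF|^2=\det(1+\gamma^{-1}\cF)$, as one sees by skew-diagonalizing $\cF$
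over $\mathbb{C}$. Thus $|J|^2=-m^2$, and
\begin{equation}
\cK(\delta S_b/\delta q)=0
\label{null}
\end{equation}
at every point, for arbitrary $q$, $X$, $a$ and $\nu$. Since $\cH$ is quadratic
in $\Pi$ and $\pa\cH/\pa\Pi=\pa_zq$, we obtain for any $\Pi$
\begin{equation}
\cH\Big(q,\Pi+\frac{\delta S_b}{\delta q}\Big)
=\cH(q,\Pi)+\pa_zq\cdot\frac{\delta S_b}{\delta q},
\label{shift}
\end{equation}
where $\pa_zq$ is the velocity that (\ref{vel}) assigns to $\Pi$. There is no
term quadratic in $\nu$.

Conversely, (\ref{null}) fixes the Lagrangian. For $p\ge1$, replace
$\sqrt{-\det(\gamma+\cF)}$ in (\ref{Sb}) by $\sqrt{-\gamma}\,w(\cF)$, where $w$
is an $O(1,p)$-invariant formal power series with $w(0)=1$. It is determined by
its dependence on the skew eigenvalues $\beta_i$ of $\cF$. Put
$w_i=\pa w/\pa\beta_i$ and omit the factor
$e^{-\phi}\nu\sqrt{-\gamma}/\sqrt{-h}$. Then $\pi_\phi=w$. In the $i$-th plane,
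$\pi^a{}_b=-\frac12(w-\beta_iw_i)\delta^a_b$ and $\pi_B^{12}=-\frac12w_i$. In an
unpaired direction, $\pi^a{}_b=-\frac12w$. Equation (\ref{null}) becomes
\begin{equation}
w^2+\sum_i\left[(1+\beta_i^2)w_i^2-\beta_iww_i\right]=\prod_i(1+\beta_i^2).
\label{PDE}
\end{equation}
For $w=1+c\sum\beta_i^2+\cdots$, the second order gives $4c^2=1$. The physical
sign of the Maxwell term selects $c=\frac12$. Suppose that two such solutions
first differ by a term $\Delta$ of degree $l>2$. The degree $l$ part of the
difference of their equations is
\[
2\Delta+\sum_i(2\beta_i\Delta_i-\beta_i\Delta_i)=(l+2)\Delta=0,
\]
which is a contradiction. Hence \emph{$w=\prod_i(1+\beta_i^2)^{1/2}$, the
Born-Infeld Lagrangian, is the only solution with the physical sign of the
Maxwell term.} A different uniqueness argument, based on BPS configurations, is
given in \cite{DKS}.

\section{Application to ten-dimensional supergravities}

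In this section we prove (III). The main point is to treat the self-duality of
the R-R fields, for which we use the democratic formulation \cite{BKORV}.

Let $e_M$ and $\iota_M$ be the exterior and interior products, with
$\{e_M,\iota_N\}=g_{MN}$. They are transposes of each other with respect to
$(\,,)$. In an orthonormal frame put
$\star=(e_0+\iota_0)\cdots(e_9+\iota_9)$. This is the Hodge dual up to a sign
in each degree. The Clifford relations give
\begin{equation}
\star^2=1,\qquad\star^T=-\star,\qquad\star\,e_M=-\iota_M\star,\qquad
\star\,d_H\star=d_H^\dagger,
\label{star}
\end{equation}
where $d_H=d+H\wedge$. With a suitable orientation, the equations of type II
supergravity are $F=\star F$, $d_HF=0$, and the equations for $g$, $B$ and
$\phi$ that follow from (\ref{I}) with $\frac12|F|^2$ replaced by
$\frac14|F|^2$.

The R-R fields enter the latter equations only through expressions $(F,OF)$,
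where $O$ is a linear combination of
\begin{equation}
e_{(M}\iota_{N)}-\tfrac12g_{MN},\qquad e_Me_N+\iota_N\iota_M .
\end{equation}
These operators are symmetric and anticommute with $\star$. Therefore, for any
$f$ and any $F=\star F$,
\begin{equation}
\begin{aligned}
\big(f+\star f,\,O(f+\star f)\big)&=2(f,Of)+2(\star f,Of),\\
\big(F,\,O(f+\star f)\big)&=2(F,Of).
\end{aligned}
\label{double}
\end{equation}
A solution of (\ref{I}) with field strength $f$ obeys $d_Hf=d_H^\dagger f=0$.
By (\ref{star}) and (\ref{double}), it gives a type II solution with
$F=f+\star f$ provided that
\begin{equation}
(\star f,Of)=0\quad\mbox{for all }O.
\label{lift}
\end{equation}

The form $j=dz\wedge J$ satisfies (\ref{lift}), because a brane current is a
pure spinor \cite{Gualtieri}. Let us check this. The right-hand side of
(\ref{J}) vanishes on the image of $\zeta\wedge$ when $\zeta$ is conormal to
the leaf in $\Sigma$. It also vanishes on the image of
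$\iota_v+(\iota_v\cF)\wedge$ when $v$ is tangent to the leaf. The transposes of
these nine operators annihilate $J$, and hence $j$. So does $dz\wedge$. Thus
$j$ is annihilated by a ten-dimensional subspace of the span of the $e_M$ and
$\iota_M$.

Given $u$ and $u'$ in this span, choose $\omega\ne0$ in the subspace that
anticommutes with both, and choose $\omega'$ with $\{\omega,\omega'\}=1$. Then
$j=\omega\omega'j$, and $\star\,\omega=-\omega^T\star$ gives
\begin{equation}
(\star j,uu'j)=-(\star\,\omega'j,\ \omega uu'j)
=-(\star\,\omega'j,\ uu'\omega j)=0 .
\end{equation}
Every $O$ is a sum of products $uu'$, so (\ref{lift}) follows.

Now take any solution of massless type II supergravity, with
$F=\star F=e^{-B}\wedge dA$, and any family of D$p$-branes filling a
hypersurface $\Sigma$ in it. We define new Cauchy data on $\Sigma$ by keeping
$h$, $\phi$ and $B$, adding (\ref{mom}) to $\pi$, $\pi_\phi$ and $\pi_B$, and
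replacing
\begin{equation}
F\ \to\ F-j-\star j .
\label{jump}
\end{equation}
These are the junction conditions \cite{Israel} for the source $S_b$.

We first compute how the constraints of (\ref{I}) change under
$\Pi\to\Pi+\delta S_b/\delta q$, which sends $F$ to $F-j$. They need not vanish
on the original data. By (\ref{shift}) and (\ref{constraints}),
\begin{equation}
\Delta\cH[N]=\int N\,\pa_zq\cdot\frac{\delta S_b}{\delta q},\qquad
\Delta\cG[\eta]=\int\delta_\eta q\cdot\frac{\delta S_b}{\delta q}.
\label{changes}
\end{equation}
The first expression is the variation of $S_b$ in the original background under
the normal displacement $\delta X^z=N$. The second is its variation under
$\delta X^\mu=\xi^\mu$ and $\delta a=X^*\Lambda$. The parameter $\Lambda'$
drops out. Since the leaves are disjoint, these are arbitrary and independent
variations of all the leaves. So (\ref{changes}) vanishes if and only if each
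leaf with $\nu(y)\neq0$ is a stationary point of $S_p$.

Next we show that the type II constraints change by the same amounts. They are
the $zz$ and $z\mu$ components of the Einstein equation, the $z\mu$ components
of the $B$ equation, and $\iota_zd_H^\dagger F=0$. The Bianchi constraint
$dz\wedge d_HF=0$ is the dual of the last one. The NS-NS terms are identical in
the two theories. By (\ref{double}), under (\ref{jump}) the R-R term
$\frac14(F,OF)$ changes by
\begin{equation}
-(F,Oj)+\tfrac12(j,Oj)+\tfrac12(\star j,Oj).
\end{equation}
The last term vanishes, and the rest is the change of $\frac12(F,OF)$ under
$F\to F-j$. Finally, $\iota_zd_H^\dagger F$ involves $F$ only through
$\iota_zF$, and $\iota_z\star j=0$.

The type II constraints vanish on the original data. Hence we conclude:

\medskip\noindent
(III) \emph{The new data satisfy all the constraints of type II supergravity if
and only if every leaf with $\nu(y)\ne0$ solves the equations of motion of
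$S_p$, for all the embedding functions and the gauge field, in the original
background.}
\medskip

\noindent
Neither $\nu$ nor any derivative has been assumed small. If everything is
analytic, the Cauchy-Kovalevskaya theorem turns the new data into an exact
solution near $\Sigma$. We may glue it, on one side of $\Sigma$, to the
original solution on the other side.

Such families exist around any analytic solution of the brane equations in an
analytic background. To see this, take the static gauge, with space-like slices
of constant $x^0$. As a function of the velocities, the Lagrangian is a linear
term minus the square root of a strictly concave quadratic polynomial. The
Legendre transformation is therefore invertible. The only constraint is the
Gauss law $\pa_iD^i=0$ for the momentum of $a$, which does not contain $X$.

We may thus add $9-p$ arbitrary small constants to the initial values of the
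transverse scalars, keeping the other canonical data fixed. The
Cauchy-Kovalevskaya theorem gives solutions that are analytic in these
constants. They foliate a neighborhood of the chosen point, since they do so on
the initial slice. Any analytic hypersurface in the space of constants defines
a $\Sigma$ to which (III) applies. It may contain the given brane, or it may be
a small sphere, in which case $\Sigma$ is a tube around the brane. Thus
\emph{every analytic solution of the D-brane equations is locally a leaf of an
exactly back-reacted shell, with any analytic density.}

\section{Application to reduced gravities}

We now reduce on $S^n$ with $n=10-p-k\ge0$. We take
$ds^2=ds^2_{p+k}+r^2d\Omega_n^2$, with all fields independent of the angles and
all forms without legs on the sphere. Normalizing the volume of the sphere to
one, (\ref{I}) becomes
\begin{equation}
\begin{split}
I_{p+k}=\int d^{p+k}x\sqrt{-g}\,r^n\Big[e^{-2\phi}\Big(&R
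+n(n-1)\frac{1+(\pa r)^2}{r^2}+4(\pa\phi)^2\\
&-\frac{4n}{r}\,\pa\phi\cdot\pa r-\tfrac12|H|^2\Big)-\tfrac12|F|^2\Big].
\end{split}
\label{Ired}
\end{equation}
Its solutions solve the equations of (\ref{I}), since the ansatz is the most
general one invariant under $O(n+1)$. For $n\ge3$, condition (\ref{lift}) holds
automatically, because $\star F$ has $n$ legs on the sphere and $OF$ has at
most two. In that case (\ref{Ired}) is a consistent truncation of type II
supergravity.

We fill the $(p+k-1)$-dimensional boundary with a family having $k-2$ labels
and density $\nu(y)$. Each leaf has codimension $k-1$ in the bulk. The boundary
itself is an arbitrary hypersurface by the argument of \cite{ST3}, so that any
worldvolume is locally a leaf of such a family. In ten dimensions this is a
family of section 2 that is uniform on $S^n$. We keep the notation of that
section, in which $h$ includes the sphere.

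We split the Hamiltonian constraint as
\begin{equation}
\cH=\cH_0-\epsilon V,\qquad
\cH_0=\sqrt{-h}\left(\cK-n(n-1)e^{-2\phi}r^{-2}\right).
\end{equation}
Here $V$ contains no momenta and exactly two boundary derivatives. The
parameter $\epsilon$ counts derivatives, and its actual value is one. Let
\begin{equation}
S_0=S_c+S_b,\qquad S_c=2n\int\sqrt{-h}\,e^{-2\phi}r^{-1}.
\label{S0}
\end{equation}
The momenta of $S_c$ are $\pi_\phi=-4ne^{-2\phi}/r$ and
$\pi^{\mu\nu}=ne^{-2\phi}h^{\mu\nu}/r$, with $n$ replaced by $n-1$ in the
components of $\pi^{\mu\nu}$ along the sphere. By (\ref{vel}), they give
$\pa_zr=1$ and no other velocity. Then (\ref{Kvel}) shows that $S_c$ solves
$\cH_0=0$. Since $S_b$ does not contain $r$, the last term in (\ref{shift})
vanishes. Therefore
\begin{equation}
\cH_0(q,\delta S_0/\delta q)=0 .
\label{HJ0}
\end{equation}

Write $S_0=\int s$, and let $v=\pa\cH_0/\pa\Pi$ evaluated at
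$\Pi=\pa s/\pa q$. The equation $\pa_zq=v$ is an ordinary differential equation
at each boundary point. For $n\ge1$ its $r$ component is
\begin{equation}
v(r)=1-\tfrac14e^{\phi}mr .
\end{equation}
Suppose that $q$, $\nu$, $dy$ and $da$ are constant on the boundary. Then $V$,
its functional derivative and $\cG$ vanish, so the flow solves all the
equations of (\ref{Ired}). Its action is the difference of the final and
initial values of $S_0$. Along the flow $F=-j$, so (\ref{lift}) holds also for
$n\le2$. We have thus obtained:

\medskip\noindent
(I) \emph{For every $2\le k\le10-p$, $S_0$ solves the zero-derivative H-J
equation for arbitrary embeddings, gauge fields and density. For constant data
it is the on-shell action of $I_{p+k}$ on solutions that lift to type II
supergravity.}
\medskip

\noindent
As a check, for $\cF=0$ the flow is solved by the smeared D$p$-brane,
\begin{equation}
ds^2=Z^{-\frac12}d\sigma^2+Z^{\frac12}(dy^2+d\rho^2+\rho^2d\Omega_n^2),\quad
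e^\phi=Z^{\frac{3-p}{4}},\quad \frac{dZ}{d\rho}=-\frac{\nu}{\rho^n}.
\end{equation}
For $k=2$, (\ref{S0}) is the solution of \cite{ST1,ST2}. For $k>2$, let $\nu$
tend to $T\delta^{k-2}(y-y_0)$. Then $S_b$ tends to $TS_p$, the action of a
single brane of codimension $k-1$. Equation (\ref{HJ0}) holds at every stage of
the limit, because the terms that would give $\delta(0)$ cancel by
(\ref{null}). This is related to the cancellation of linearized self-forces
studied in \cite{BCM}.

Let us now allow arbitrary dependence on the boundary coordinates. We denote by
$\psi=(y(x),a)$ the variables of the family. They break the symmetries
generated by $\cG$ if they are held fixed, so we shall extremize over them.
Extremizing over auxiliary data to solve the momentum constraint, and using the
constraint algebra for integrability, are ideas from the H-J treatment of
cosmology \cite{PSS,Salopek}.

Let $n\geq1$ and fix $r_0>0$. Let $\mathcal D$ be the set of values of
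$(q,\nu,dy,da)$ that the flow of $v$ connects to $r=r_0$, with $v(r)\ne0$ along
the way. This set is open and invariant under the symmetries. Every point with
$v(r)\ne0$ belongs to it for some $r_0$. For boundary data with values in
$\mathcal D$, consider
\begin{equation}
W=S_0[q_0,\psi]+\int\lambda\,\big(r(q_0)-r_0\big)
+\int_0^1dt\left(\int\Pi_t\cdot\dot q_t-\cH[N]\right),\qquad q_1=q .
\label{W}
\end{equation}
We vary the path $(q_t,\Pi_t)$ and the $t$-independent functions $N(x)$ and
$\lambda(x)$. The stationarity conditions are Hamilton's equations for $\cH[N]$
together with
\begin{equation}
\Pi_0=\frac{\pa s}{\pa q}(q_0)+\lambda\frac{\pa r}{\pa q},\qquad
r(q_0)=r_0,\qquad\int_0^1\cH\,dt=0,\qquad q_1=q .
\label{bvp}
\end{equation}
At $\epsilon=0$ this is a boundary value problem for ordinary differential
equations at each $x$. By (\ref{HJ0}) it is solved by $\lambda=0$,
$\Pi_t=\pa s/\pa q$ and $\dot q_t=Nv$, where $N(x)$ is the flow time from $r_0$
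to $q(x)$.

This solution is nondegenerate. Indeed, consider the homogeneous linearized
problem and put $\varpi=\Pi-\pa s/\pa q$. The surface $\varpi=0$ is invariant
under the flow, so $\delta\varpi$ obeys a homogeneous linear equation in $t$.
The quantity $\delta\cH_0=v\cdot\delta\varpi$ is conserved, and at $t=0$ it
equals $\delta\lambda\,v(r)$. The third condition in (\ref{bvp}) then gives
$\delta\lambda=0$, and hence $\delta\varpi=0$. The equation for $\delta q_t$
with $\delta q_1=0$ now gives $\delta q_t=(t-1)\,\delta N\,v$. The second
condition gives $\delta N=0$.

If $q$ has $d$ components, the linear problem has $2d+2$ unknown constants and
$2d+2$ conditions. It is therefore uniquely solvable for any source. At order
$\epsilon^l$ the source is built from the lower orders and contains $2l$
boundary derivatives. By induction, the full problem has a unique formal
solution in $\epsilon$ with the above leading term. Its $l$-th coefficient is a
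local expression with $2l$ derivatives of $(q,\nu,dy,da)$.

Let $S[q,\psi]$ be the value of $W$ on this solution. Then
\begin{equation}
S=S_0+\epsilon S_1+\epsilon^2S_2+\cdots,\qquad
S_1=\int_0^1dt\int N\,V(q_t)\Big|_{\epsilon=0},
\label{series}
\end{equation}
and stationarity implies
\begin{equation}
\frac{\delta S}{\delta q}=\Pi_1,\qquad
\frac{\delta S}{\delta\psi}=\frac{\delta S_b}{\delta\psi}[q_0,\psi].
\label{dS}
\end{equation}
Thus $\delta S/\delta\psi=0$ are the brane equations for variations within the
boundary, evaluated in the fields $q_0$.

It remains to verify the constraints at $t=1$. The functional $W$ is invariant
under $t$-independent diffeomorphisms and gauge transformations acting on all
its variables, including $\psi$. By uniqueness, so is $S$. Hence
\begin{equation}
\cG[\eta]\big|_{t=1}=-\int\delta_\eta\psi\cdot\frac{\delta S}{\delta\psi}.
\label{Noether}
\end{equation}
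For $\cH$ we use the standard constraint algebra \cite{Teitelboim}. The bracket
$\{\cH[N'],\cH[N]\}$ is $\epsilon\,\cG[\eta]$, with $\eta$ linear in
$N\pa N'-N'\pa N$. The factor $\epsilon$ appears because $\cH_0$ commutes with
itself, as does $V$. In addition, $\cH$ is a gauge-invariant scalar density.
Along the path we therefore have
\begin{equation}
\pa_t\cH=\epsilon L\,\cG,\qquad\pa_t\cG=L'\cH,
\end{equation}
where $L$ and $L'$ are linear differential operators in $x$ whose coefficients
depend on the path. Using $\int_0^1\cH\,dt=0$, we integrate these equations to
\begin{equation}
\cH(t)=\epsilon\int_0^1dt'\int_{t'}^tdt''\,L\,\cG(t''),\qquad
\cG(t)=\cG(1)-\int_t^1dt'\,L'\cH(t').
\end{equation}
Iteration expresses $\cH(1)$, at each order in $\epsilon$, as a linear
differential operator acting on $\cG(1)$. Together with (\ref{dS}) and
(\ref{Noether}), this proves:

\medskip\noindent
(II) \emph{On $\mathcal D$, the series (\ref{series}) is local and invariant at
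every order. All the H-J expressions $\cH(q,\delta S/\delta q)$ and
$\cG(q,\delta S/\delta q)$ are linear combinations of $\delta S/\delta\psi$ and
its derivatives. At a stationary point in $\psi$, the functional $S$ solves all
the H-J equations of $I_{p+k}$ to all orders in derivatives.}
\medskip

\noindent
This result also removes the restriction to constant fields for $k=2$.

Stationary points exist, and the series is the expansion of a true on-shell
action. Choose analytic fields $q_0$ with $r=r_0$, and an analytic family that
solves the brane equations in them, with $v(r)\ne0$. The momenta $\Pi_0$ in
(\ref{bvp}) obey $\cG=0$, because $r$ is constant. The condition $\cH=0$ is a
quadratic equation for $\lambda$, with a root analytic near $\epsilon=0$ and
vanishing there. For a small analytic lapse $N$, the Cauchy-Kovalevskaya
theorem gives an exact solution on $0\le t\le1$ that is analytic in $\epsilon$.
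It satisfies (\ref{bvp}) with $q=q_1$. By uniqueness, $S[q_1,\psi]-S_0[q_0,\psi]$
is the Taylor series of its bulk action.

\section{Application to M-branes}

In eleven dimensions the role of (\ref{I}) is played by
\begin{equation}
I_M=\int d^{11}x\sqrt{-g}\left(R-\tfrac12|F_4|^2-\tfrac12|F_7|^2\right),\quad
F_4=dA_3,\quad F_7=dA_6-\tfrac12A_3\wedge F_4 ,
\end{equation}
whose reduction on $S^4$ was used in \cite{ST2,ST4}. The form equations are
$d{*F_7}=0$ and $d{*F_4}=F_4\wedge*F_7$. Since $**=-1$, the form $G=F_4-*F_7$
solves the supergravity equations $dG=0$ and $d{*G}+\frac12G\wedge G=0$, and
has the same stress tensor, provided that
\begin{equation}
{*F_7}\wedge*F_7=0,\qquad(\iota_MF_4,\iota_N{*F_7})=0 .
\label{liftM}
\end{equation}
These conditions are automatic in the reduction on $S^n$, $n=11-p-k$, when
$n\ge2$.

Let $\sqrt{-h}\,P_3$ and $\sqrt{-h}\,P_6$ be the coefficients of $\delta A_3$
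and $\delta A_6+\frac12A_3\wedge\delta A_3$ in $\Pi\cdot\delta q$. Then
$\iota_zF_4=-P_3$, $\iota_zF_7=-P_6$, and
\begin{equation}
\cK=-\pi^{\mu\nu}\pi_{\mu\nu}+\tfrac19(\pi^\mu{}_\mu)^2
-\tfrac12|P_3|^2-\tfrac12|P_6|^2 .
\end{equation}
We define $S_b$ as before, and now put $m=\nu\sqrt{-\gamma}/\sqrt{-h}$. For the
M2-brane, with action $-\int{\rm vol}_\gamma+\int A_3$, we have
$\pi^{ab}=-\frac12m\gamma^{ab}$ and $|P_3|^2=-m^2$. Thus
$\cK=m^2(-\frac34+\frac14+\frac12)=0$.

For the M5-brane we use the action of \cite{PST}, with a two-form $b$ and an
auxiliary scalar $\chi$ of time-like gradient. Decompose
$db-X^*A_3=\Xi_\perp+\Xi_\parallel$, where $\iota_{\nabla\chi}\Xi_\perp=0$ and
$d\chi\wedge\Xi_\parallel=0$. There is an orthonormal frame with
$e^0\propto d\chi$ and $\Xi_\perp=\beta_1e^{345}+\beta_2e^{125}$. Put
$u_i=(1+\beta_i^2)^{-1}$ and $w=(u_1u_2)^{-1/2}$. The action is
\begin{equation}
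-\int w\,{\rm vol}_\gamma+\int\left(\tfrac12\Xi_\parallel\wedge\Xi_\perp+A_6
+\tfrac12db\wedge A_3\right).
\end{equation}
Take $\chi$ as the worldvolume time. The first integral depends on the lapse
and the spatial metric, and the second depends on $\gamma$ only through the
shift. The variation of the second with respect to the potentials is the
integral of
$\Xi_\perp\wedge\delta A_3+\delta A_6+\frac12A_3\wedge\delta A_3$. Writing
$\pi^{ab}=\frac12mT^{ab}$, we find the nonzero components
\begin{equation}
\begin{gathered}
T^{00}=w,\quad T^{11}=T^{22}=-wu_2,\quad T^{33}=T^{44}=-wu_1,\\
T^{55}=-w(u_1+u_2-1),\quad T^{05}=\pm\beta_1\beta_2,\\
(P_3^{012},P_3^{034},P_3^{345},P_3^{125})
=m(\pm\beta_1,\pm\beta_2,w\beta_1u_1,w\beta_2u_2),\quad P_6^{012345}=\pm m .
\end{gathered}
\end{equation}
The signs will not matter. Using $\beta_1^2=w^2u_2(1-u_1)$ and the same
relation with $1\leftrightarrow2$, we obtain
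\begin{equation}
\begin{gathered}
\pi^{\mu\nu}\pi_{\mu\nu}-\tfrac19(\pi^\mu{}_\mu)^2
=\tfrac12m^2w^2(u_1^2+u_2^2-u_1u_2),\\
|P_3|^2=-m^2w^2(u_1-u_2)^2,\qquad|P_6|^2=-m^2w^2u_1u_2 .
\end{gathered}
\end{equation}
Hence $\cK=0$ again, and (\ref{shift}) and (\ref{changes}) hold for both
branes. The equation for $\chi$ follows from the others by reparametrization
invariance.

Put $j_4=dz\wedge P_3$ and $j_7=dz\wedge P_6$. The legs of $j_4$ lie along $z$
and the leaf, while $*j_7$ is a decomposable form with all four legs transverse
to them. So $(j_4,j_7)$ satisfies (\ref{liftM}). The functional
$S_c=2n\int\sqrt{-h}\,r^{-1}$ again gives $\pa_zr=1$ as its only velocity. The
proofs of (I) and (II) now apply unchanged, with $2\le k\le11-p$ in (I).

For (III), start from a supergravity solution and set $(F_4,F_7)=(G,*G)$. The
shift of momenta in $I_M$ is $F_4\to F_4-j_4$, $F_7\to F_7-j_7$. In
supergravity it is $G\to G-j_4+*j_7$. The stress tensor of a form is invariant
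under Hodge duality. Hence the changes of the two stress tensors differ only by
the cross term of $j_4$ and $*j_7$, which vanishes. The pull-backs to $\Sigma$
of $dG$ and $d{*G}+\frac12G\wedge G$ change by $d{*j_7}$ and
$-d{*j_4}+G\wedge*j_7$, where we used ${*j_7}\wedge*j_7=0$. Up to an overall
sign in the first, these are the changes of the Gauss laws of $I_M$. Thus
\emph{(I), (II) and (III) hold for M2-branes and M5-branes.}

\section{Discussion}

We have seen that codimension one plays no essential role in the results of
\cite{ST1,ST2,ST3,ST4}. What matters is that the gradient of the brane action is
null with respect to the kinetic term of supergravity. This property also bears
on the question, raised in \cite{ST3}, of why an action containing all powers
of $\alpha'\cF$ comes out of a two-derivative theory. The H-J equation is
nonlinear in the Lagrangian, and in the form (\ref{PDE}) it fixes every power
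of $\cF$ once the Wess-Zumino term and the dilaton factor are given.

Our results have the following limits. The series (\ref{series}) is formal. Its
corrections depend on $r_0$, and we do not identify them with the derivative
corrections of open string theory. For $n\le2$ in ten dimensions, and $n\le1$
in eleven, the lift of the reduced solutions is established only for constant
data. In these cases it is (III) that covers general embeddings. The exact
solutions are constructed near $\Sigma$, with no control of their asymptotics.
Finally, the single-brane limit is taken in the action $S_0$ and in the Cauchy
data. Whether the bulk solutions also converge in this limit remains to be
studied.

\end{document}
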